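\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\AR}{\mathsf{AR}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\FN}{\mathsf{FN}}
\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\W}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Lipschitz--Dugundji spaces]{Lipschitz--Dugundji spaces and\\ nonlinear theorems of Haydon and Milutin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

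\begin{document}

\begin{abstract}
We characterize the compact Hausdorff spaces $X$ for which every embedding $X\subset Y$ into a compactum admits a Lipschitz extension operator $C(X)\to C(Y)$. This happens if and only if the uniformity of $X$ has a Freese--Nation property, if and only if $C(X)$ embeds into some $C([0,1]^\kappa)$ coarsely, uniformly or bi-Lipschitzly, if and only if $X$ is an absolute $F$-valued retract for at least one non-degenerate weight-preserving functor $F$. The class is closed under continuous images, contains all dyadic compacta, and does not contain $\beta\IN$. We show that $C([0,1]^\kappa)$ is an absolute $2$-Lipschitz retract for every $\kappa$ and describe its subsets up to bi-Lipschitz equivalence. For each dyadic compactum $X$ whose weight $\kappa$ has uncountable cofinality, $C(X)$ is Lipschitz isomorphic to $C([0,1]^\kappa)$, although a linear isomorphism need not exist.
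\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed subset of a compact space $Y$. A map $u:C(X)\to C(Y)$ between the Banach spaces of continuous real functions is an \emph{extension operator} if $u(f)|X=f$ for all $f$. The Borsuk--Dugundji theorem provides a positive linear extension operator preserving constants whenever $Y$ is metrizable. Pe\l czy\'nski \cite{Pel} called $X$ a \emph{Dugundji space} if such an operator exists for every $Y\supset X$. One of his aims was to extend to non-metrizable spaces Milutin's theorem, by which all uncountable metrizable compacta have isomorphic function spaces. The main structural result of this theory is the following \cite{Hay}.

\begin{theorem}[Haydon]
The Dugundji spaces are exactly the compact absolute extensors for zero-dimensional compacta.
\end{theorem}

Banakh and Radul \cite{BR} studied nonlinear extension operators by means of functors $F$ in the category $\Comp$ of compact Hausdorff spaces. For $x\in X$ let $F_x\subset FX$ be the image of $F\{x\}$ under the map induced by the inclusion. The space $X$ is an \emph{absolute $F$-valued retract}, written $X\in\AR[F]$, if every compactum $Y\supset X$ admits a continuous map $r:Y\to FX$ with $r(x)\in F_x$ for $x\in X$. By a theorem of \v S\v cepin \cite{Sc}, for a normal functor $F$ the class $\AR[F]$ consists of Dugundji spaces.

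Important non-normal functors are $\Lip_k$, $k\ge1$. Here $\Lip_k(X)\subset\IR^{C(X)}$ is the space of $k$-Lipschitz functionals that preserve constants. We have $X\in\AR[\Lip_k]$ if and only if every embedding $X\subset Y$ admits a $k$-Lipschitz extension operator. The correspondence is $r(y)(f)=u(f)(y)$, and preservation of constants is achieved by truncating $u(f)$ to $[\min f,\max f]$. By the Tietze theorem it is enough to test one embedding of $X$ into a Tychonoff cube $\II^\kappa$, where $\II=[0,1]$. We call $X$ a \emph{Lipschitz--Dugundji space} if $X\in\AR[\Lip_k]$ for some $k$.

Building on work of Valov \cite{Val}, Banakh and Radul proved that for $k<2$ the class $\AR[\Lip_k]$ is the class of openly generated compacta, and they found some scattered spaces in $\AR[\Lip_k]$ for larger $k$. They asked for descriptions of the classes $\AR[F]$, whether every compactum is Lipschitz--Dugundji, and whether $\AR[F]$ can contain all compacta for a weight-preserving functor consisting of constant-preserving functionals \cite[Problems 3.4, 5.3, 5.5]{BR}.

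We shall characterize Lipschitz--Dugundji spaces intrinsically. By an \emph{entourage} of $X$ we mean an open symmetric neighborhood of the diagonal in $X\times X$, and $U^n$ denotes the $n$-fold composition of an entourage $U$.

\begin{definition}
A compactum $X$ has \emph{property $\FN_n$} if to each entourage $U$ one can assign a finite family $S(U)$ of entourages so that for any entourages $U,V$ there is $W\in S(U)\cap S(V)$ with $W\subset(U\cup V)^n$.
\end{definition}

The definition is modelled on the Freese--Nation property of Boolean algebras, which characterizes zero-dimensional openly generated compacta \cite{HS}.

A functor $F:\Comp\to\Comp$ is \emph{weight-preserving} if $FX$ and $X$ have the same weight for infinite $X$, and \emph{functionally continuous} if the maps $f\mapsto Ff$ are continuous in the compact-open topologies. We call $F$ \emph{non-degenerate} if the subsets $F_0$ and $F_1$ of $F\II$ are disjoint. Two Banach spaces are \emph{Lipschitz isomorphic} if there is a bi-Lipschitz bijection between them.

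\begin{theorem}\label{main}
For an infinite cardinal $\kappa$ and a compactum $X$ of weight at most $\kappa$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is Lipschitz--Dugundji;
\item $X\in\AR[F]$ for some non-degenerate functor $F$ which is weight-preserving or functionally continuous;
\item $X$ has property $\FN_n$ for some $n$;
\item $C(X)$ admits a bi-Lipschitz embedding into $C(\II^\kappa)$;
\item $C(X)$ embeds coarsely, or its unit ball embeds uniformly, into $C(\II^\kappa)$;
\item $C(X)\oplus C(\II^\kappa)$ is Lipschitz isomorphic to $C(\II^\kappa)$.
\end{enumerate}
\end{theorem}

Thus Lipschitz--Dugundji spaces give the exact upper bound which replaces that of \v S\v cepin when normality is dropped. Theorem~\ref{main} is proved in Section~\ref{s4}. In Section~\ref{s5} we characterize each single class $\AR[\Lip_k]$ and answer the last two questions above in the negative. The proof and the applications of Theorem~\ref{main} involve three further results.

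The first concerns Lindenstrauss's conjecture \cite{Lin} that $C(X)$ is always an absolute Lipschitz retract. It has been verified for metrizable $X$ (see \cite{Lin}; the optimal constant $2$ is due to Kalton \cite{Ka1}), for extremally disconnected $X$, for scattered $X$ of finite height (by \cite{DGZ}), and recently by Candido \cite{Can} for monotonically normal $X$. These classes contain no non-metrizable dyadic compactum. We prove the conjecture for all Tychonoff cubes in Section~\ref{s2} and deduce it for all Lipschitz--Dugundji spaces, in particular for dyadic compacta and compact groups.

The second, in Section~\ref{s3}, is a characterization of the metric spaces that embed bi-Lipschitzly into some $C(\II^\kappa)$. It parallels the theory of embeddings into $c_0(\Gamma)$ due to Pelant \cite{Pelant}, Swift \cite{Sw}, and H\'ajek, Johanis and Schlumprecht \cite{HJS}.

The third, in Section~\ref{s6}, says that for dyadic compacta whose weight has uncountable cofinality Milutin's theorem is true in the Lipschitz category and false in the linear one.

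\section{Lipschitz retractions onto $C(\II^\kappa)$}\label{s2}

All compacta and metric spaces below are non-empty. A metric space $E$ is an \emph{absolute $\lambda$-Lipschitz retract} if each $1$-Lipschitz map from a subset of a metric space $M$ to $E$ has a $\lambda$-Lipschitz extension to $M$. By McShane's formula, the space $\ell_\infty(Y)$ of bounded functions on a set $Y$ has this property with $\lambda=1$. We shall often use that a pointwise supremum or infimum of $k$-Lipschitz maps into $\ell_\infty(Y)$ is $k$-Lipschitz, provided its values are bounded functions.

The following device comes from the classical proofs of insertion theorems for semicontinuous functions, cf.\ \cite{Tong}.

\begin{lemma}\label{insert}
Let $a_1\le a_2\le\cdots$ and $b_1\ge b_2\ge\cdots$ be bounded sequences in $C(Y)$, where $Y$ is compact. If $\lim b_n\le\lim a_n$ pointwise, then $\sup_n\min\{a_n,b_n\}$ is continuous.
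\end{lemma}

\begin{proof}
By Dini's theorem $\e_n=\|(b_n-a_n)^+\|\to0$. For $m\ge n$ we have $\min\{a_m,b_m\}\le b_n\le\min\{a_n,b_n\}+\e_n$. So the supremum is a uniform limit of finite maxima.
\end{proof}

For finite $A\subset\kappa$ consider the pseudometric $d_A(y,z)=\max_{\alpha\in A}|y(\alpha)-z(\alpha)|$ on $\II^\kappa$, with $d_\emptyset=0$. Let $[\kappa]^{\le n}$ be the family of subsets of $\kappa$ with at most $n$ elements. For $\varphi\in\ell_\infty(\II^\kappa)$ let $\varphi^*$ and $\varphi_*$ be its upper and lower semicontinuous envelopes, and put
$$L_n\varphi(y)=\sup_{A\in[\kappa]^{\le n}}\ \inf_{z\in\II^\kappa}\big(\varphi^*(z)+n\,d_A(y,z)\big).$$
Bounding only the number of coordinates is in the spirit of \v S\v cepin's $\kappa$-metrics on products, see \cite{Sc}.

\begin{lemma}\label{reg}
Each $L_n$ is a $1$-Lipschitz map from $\ell_\infty(\II^\kappa)$ into $C(\II^\kappa)$. For every $\varphi$ the sequence $(L_n\varphi)$ is non-decreasing and $\varphi_*\le\lim_nL_n\varphi\le\varphi^*$.
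\end{lemma}

\begin{proof}
The Lipschitz estimate, the monotonicity and the inequalities $\inf\varphi\le L_n\varphi\le\varphi^*$ are immediate. If $c<\varphi_*(y)$, there are a finite set $A$ and $\eta>0$ such that $\varphi(z)>c$ whenever $d_A(y,z)<\eta$. Then $L_n\varphi(y)\ge c$ as soon as $n\ge|A|$ and $n\eta\ge c-\inf\varphi$.

Each infimum in the definition is an $n$-Lipschitz function of $y$ with respect to $d_A$, so $L_n\varphi$ is lower semicontinuous. To prove upper semicontinuity, let $L_n\varphi(y)<c'<c$. For every $A\in[\kappa]^{\le n}$ pick $z_A$ with $\varphi^*(z_A)+n\,d_A(y,z_A)<c'$. As $\varphi^*$ is upper semicontinuous, there is a finite set $B_A\supset A$ such that
$$\varphi^*(z)+n\,d_A(y,z_A)<c'\quad\text{whenever }z|B_A=z_A|B_A.$$
The family $[\kappa]^{\le n}$ is a compact subset of $\{0,1\}^\kappa$, and $\{A':A'\cap B_A=A\}$ is a neighborhood of $A$. Hence there is a finite family $\mathcal A\subset[\kappa]^{\le n}$ such that each $A'\in[\kappa]^{\le n}$ satisfies $A'\cap B_A=A$ for some $A\in\mathcal A$.

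Suppose that $n\,d_A(y,y')<c-c'$ for all $A\in\mathcal A$. Given $A'$, take $A$ as above and let $z$ coincide with $z_A$ on $B_A$ and with $y'$ elsewhere. Then $d_{A'}(y',z)=d_A(y',z_A)$, so $\varphi^*(z)+n\,d_{A'}(y',z)<c$. Therefore $L_n\varphi\le c$ on a neighborhood of $y$.
\end{proof}

\begin{theorem}\label{alr}
For every cardinal $\kappa$ the space $C(\II^\kappa)$ is an absolute $2$-Lipschitz retract.
\end{theorem}

\begin{proof}
We need a $2$-Lipschitz retraction of $\ell_\infty(\II^\kappa)$ onto $C(\II^\kappa)$. As in \cite{Ka1}, we use the $1$-Lipschitz function $\delta(\varphi)=\mathrm{dist}(\varphi,C(\II^\kappa))$, which satisfies $\varphi^*-\delta(\varphi)\le\varphi_*+\delta(\varphi)$. By Lemma~\ref{reg}, the functions
$$a_n=L_n\varphi+\delta(\varphi),\qquad b_n=-L_n(-\varphi)-\delta(\varphi)$$
satisfy the assumptions of Lemma~\ref{insert}. So $R\varphi=\sup_n\min\{a_n,b_n\}$ is continuous, and $R$ is $2$-Lipschitz. If $\varphi$ is continuous, then $a_n\le\varphi\le b_n$ and $a_n\to\varphi$, whence $R\varphi=\varphi$.
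\end{proof}

\section{Metric spaces with the two-point Stone property}\label{s3}

\begin{definition}
A family $\PP$ of subsets of a metric space $M$ is a \emph{$(t,T)$-cover} if it is point-finite, its members have diameter at most $T$, and any two points at distance at most $t$ lie in a common member. The space $M$ has the \emph{two-point Stone property} with constant $\lambda\ge1$ if it has a $(t,\lambda t)$-cover for every $t>0$.
\end{definition}

The property passes to subsets and is preserved by bi-Lipschitz bijections. For a normed space one $(t,T)$-cover suffices, by homogeneity. The uniform Stone property, which governs embeddings into $c_0(\Gamma)$, asks for whole balls in place of pairs. It is more restrictive: $\ell_2(\w_\w)$ fails it by a theorem of Pelant and R\"odl (see \cite{HJS}), but satisfies the assumptions of the next lemma.

\begin{lemma}\label{proj}
Let $E$ be a normed space with linear operators $P_A:E\to E$, indexed by the finite subsets of a set, which have norm at most $1$ and separable ranges. If $P_AP_B=P_{A\cap B}$ and $\inf_A\|g-P_Ag\|=0$ for all $g\in E$, then $E$ has the two-point Stone property. In particular, $C(\II^\kappa)$ has this property.
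\end{lemma}

\begin{proof}
Fix a dense sequence $(h_{A,j})_{j\in\IN}$ in each $P_A(E)$. For $g\in E$ choose $A_g$ with $\|g-P_{A_g}g\|\le1$, and then $N_g\in\IN$ such that for each $A\subset A_g$ there is $j\le N_g$ with $\|P_Ag-h_{A,j}\|\le1$. The sets
$$Q(A,j)=\{g\in E:A\subset A_g,\ j\le N_g,\ \|g-h_{A,j}\|\le6\}$$
form a point-finite family and have diameter at most $12$.

Let $\|f-g\|\le1$ and, say, $N_f\le N_g$. Put $A=A_f\cap A_g$. Since $\|f-P_{A_g}f\|\le3$, we get
$$\|f-P_Af\|\le\|f-P_{A_f}f\|+\|P_{A_f}(f-P_{A_g}f)\|\le4.$$
If $j\le N_f$ and $\|P_Af-h_{A,j}\|\le1$, then $f,g\in Q(A,j)$. So we have a $(1,12)$-cover. For $E=C(\II^\kappa)$ take $P_Ag(y)=g(y\cdot\chi_A)$.
\end{proof}

Recall that a map is a \emph{coarse embedding} if images, and also preimages, of sets of uniformly bounded diameter have uniformly bounded diameter. It is a \emph{uniform embedding} if it is injective and uniformly continuous together with its inverse.

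\begin{theorem}\label{metric}
For an infinite cardinal $\kappa$ and a metric space $(M,d)$ of density at most $\kappa$ the following conditions are equivalent:
\begin{enumerate}
\item $M$ admits a bi-Lipschitz embedding into $C(\II^\kappa)$;
\item $M$ has the two-point Stone property with some constant $\lambda$;
\item for any compacta $X\subset Y$ and any $1$-Lipschitz map $f:M\to C(X)$ there is a Lipschitz map $u:M\to C(Y)$ such that $u(p)|X=f(p)$ for all $p\in M$.
\end{enumerate}
In \textup{(3)} the map $u$ can be taken $(10\lambda+3)$-Lipschitz. If $M$ is a normed space, these conditions are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{3}
\item $M$ embeds coarsely into $C(\II^\kappa)$;
\item the closed unit ball of $M$ embeds uniformly into $C(\II^\kappa)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ follows from Lemma~\ref{proj}.
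\smallskip

$(2)\Rightarrow(3)$ Enlarging $Y$, we may assume that it is a Tychonoff cube. We shall first lift $f$ to functions that are continuous only at the points of $X$, and then regularize them.

Fix a point $o\in M$. For each $t\in\{2^j:j\in\IZ\}$ fix a $(t,\lambda t)$-cover and mark a point in each of its non-empty members. Let $S_t(p)$ be the set of marked points of the members containing $p$. For $p\in M$ and $\e>0$ the set
$$S(p,\e)=\{o\}\cup\bigcup\{S_t(p):t=2^j,\ j\in\IZ,\ \e\le t\le d(p,o)\}$$
is finite. Given pairs $(p,\e)$ and $(q,\delta)$, put $D=d(p,q)+\e+\delta$. We claim that
\begin{equation}\label{common}
d(p,s)+d(s,q)\le5\lambda D\quad\text{for some }s\in S(p,\e)\cap S(q,\delta).
\end{equation}
Take $t=2^j$ with $D\le t<2D$. If $t\le\min\{d(p,o),d(q,o)\}$, any $s\in S_t(p)\cap S_t(q)$ gives the bound $2\lambda t$. Otherwise $s=o$ gives the bound $2t+d(p,q)$. This proves \eqref{common}.

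For every $p$ choose any extension $g_p\in C(Y)$ of $f(p)$. Since $f$ is $1$-Lipschitz,
$$O(p,\e)=\{y\in Y:|g_p(y)-g_s(y)|<d(p,s)+\e\text{ for all }s\in S(p,\e)\}$$
is an open neighborhood of $X$. Note that $O(o,\e)=Y$. Put $c=5\lambda+1$. By \eqref{common},
\begin{equation}\label{compat}
|g_p-g_q|\le c\,(d(p,q)+\e+\delta)\quad\text{on }O(p,\e)\cap O(q,\delta).
\end{equation}
For $q\in M$ and $y\in Y$ define
$$\varphi_q(y)=\sup\{g_p(y)-c\,(d(p,q)+\e):p\in M,\ \e>0,\ y\in O(p,\e)\}.$$
The term with $(p,\e)=(q,\delta)$ and inequality \eqref{compat} show that $|\varphi_q-g_q|\le c\delta$ on $O(q,\delta)$. As $\delta$ is arbitrary, $\varphi_o=g_o$, and each $\varphi_q$ equals $f(q)$ on $X$ and is continuous at all points of $X$. Moreover $\varphi_q\le\varphi_{q'}+c\,d(q,q')$. So $q\mapsto\varphi_q$ is a $c$-Lipschitz map into $\ell_\infty(Y)$.

By Lemma~\ref{reg}, the continuous functions $a_n(q)=L_n\varphi_q$ increase to $f(q)$ on $X$. By Dini's theorem the numbers $e_n(q)=\|f(q)-a_n(q)|X\|$ tend to zero. Put
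$$b_n(q)=\min_{j\le n}\big(a_j(q)+e_j(q)\big),\qquad u(q)=\sup_n\min\{a_n(q),b_n(q)\}.$$
Since $b_n(q)\le a_n(q)+e_n(q)$ on all of $Y$, Lemma~\ref{insert} gives $u(q)\in C(Y)$. On $X$ we have $a_n(q)\le f(q)\le b_n(q)$, so $u(q)|X=f(q)$. The maps $a_n$ are $c$-Lipschitz and the maps $e_n$ are $(c+1)$-Lipschitz. Hence $u$ is Lipschitz with constant $2c+1=10\lambda+3$.
\smallskip

$(3)\Rightarrow(1)$ Let $X\subset\IR^M$ be the compactum of $1$-Lipschitz functions vanishing at a fixed point. It embeds into $\II^\kappa$, and $f(p)(x)=x(p)$ defines an isometric embedding $f:M\to C(X)$. Any Lipschitz lifting $u:M\to C(\II^\kappa)$ of $f$ is bi-Lipschitz.
\smallskip

Now let $M$ be a normed space. Clearly (1) implies (4) and (5). Under (4), the preimage of a cover from Lemma~\ref{proj} at a sufficiently large scale is a $(1,T)$-cover of $M$ for some $T$, and (2) follows.

Under (5), a sufficiently small scale gives a $(\delta,\frac12)$-cover of the unit ball for some $\delta\in(0,1]$. We apply the doubling argument of \cite{HJS}. If $Z\subset M$ has a $(\delta,\frac12)$-cover, then $2Z$ has a $(2\delta,1)$-cover. Each member of the latter lies in a translate of the unit ball and so has a $(\delta,\frac12)$-cover. Together these form a $(\delta,\frac12)$-cover of $2Z$. Thus every bounded set has a $(\delta,\frac12)$-cover. The union of such covers of the annuli $\{p:j\le\|p\|\le j+2\}$, $j\in\w$, is a $(\delta,\frac12)$-cover of $M$.
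\end{proof}

\section{Absolute $F$-valued retracts and the Freese--Nation property}\label{s4}

In this section we prove Theorem~\ref{main}. The first lemma shows that the functors in condition (2) obey a uniform continuity estimate.

\begin{lemma}\label{functor}
Let $F$ be a non-degenerate functor which is weight-preserving or functionally continuous. There are $n\in\IN$ and open sets $O_0\supset F_0$, $O_1\supset F_1$ in $F\II$ such that
$$(Ff)^{-1}(O_0)\cap(Fg)^{-1}(O_1)=\emptyset$$
for every compactum $X$ and all $f,g\in C(X,\II)$ with $\|f-g\|\le\frac1n$.
\end{lemma}

\begin{proof}
Let $T_n=\{(s,t)\in\II^2:|s-t|\le\frac1n\}$, with coordinate projections $\pi_0,\pi_1$. It suffices to find $n$ for which the compact set
$$K_n=\{(F\pi_0(a),F\pi_1(a)):a\in FT_n\}$$
misses $F_0\times F_1$. Indeed, it then misses some open rectangle $O_0\times O_1\supset F_0\times F_1$, and $(f,g)$ maps $X$ into $T_n$.

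Suppose that for every $n$ there is $a_n\in FT_n$ with $F\pi_i(a_n)\in F_i$ for $i=0,1$. Consider the metrizable compactum
$$T=\{(s,s,0):s\in\II\}\cup\bigcup_{n\in\IN}T_n\times\{\tfrac1n\},$$
and let $b_n\in FT$ be the image of $a_n$ under the embedding of $T_n$ as $T_n\times\{\frac1n\}$. For $A\subset\IN$ define $h_A:T\to\II$ by $h_A(s,t,z)=t$ if $z=\frac1n$ with $n\in A$, and $h_A(s,t,z)=s$ otherwise. This map is continuous. The point $Fh_A(b_n)$ lies in $F_1$ for $n\in A$ and in $F_0$ for $n\notin A$. Choose a continuous function $\theta:F\II\to\II$ equal to $i$ on $F_i$. Then $\theta\circ Fh_A(b_n)=\chi_A(n)$.

It follows that $(b_n)$ has no convergent subsequence. So $FT$ is not metrizable and $F$ is not weight-preserving. Also $h_{\{n\}}\to h_\emptyset$ uniformly, whereas $\|\theta\circ Fh_{\{n\}}-\theta\circ Fh_\emptyset\|=1$. So $F$ is not functionally continuous either, a contradiction.
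\end{proof}

\begin{lemma}\label{test}
Let $X$ be a compactum and $n\in\IN$. To each entourage $U$ one can assign a finite set $\Phi(U)\subset C(X,\II)$ so that whenever $(x,x')\notin(U\cup V)^n$, there are $f\in\Phi(U)$ and $g\in\Phi(V)$ with $f(x)=0$, $g(x')=1$ and $\|f-g\|\le\frac1n$.
\end{lemma}

\begin{proof}
Choose a finite partition of unity $\Xi_U$ such that $\{\xi>0\}^2\subset U$ for all $\xi\in\Xi_U$. Let $\Phi(U)$ consist of the linear combinations of its members with coefficients in $\{0,\frac1n,\dots,1\}$.

Given $(x,x')\notin(U\cup V)^n$, form a graph on the disjoint union $\Xi_U\sqcup\Xi_V$ by joining two functions when their product is not identically zero. Let $h(\xi)$ be the minimum of $n$ and the graph distance from $\xi$ to the set of vertices that are positive at $x$. If $\xi(x')>0$, then $h(\xi)=n$, since a path with $j<n$ edges would give $(x,x')\in(U\cup V)^{j+1}$. Put
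$$f=\frac1n\sum_{\xi\in\Xi_U}h(\xi)\,\xi,\qquad g=\frac1n\sum_{\xi\in\Xi_V}h(\xi)\,\xi.$$
Then $f(x)=0$ and $g(x')=1$. The vertices that are positive at a given point are pairwise adjacent, so $\|f-g\|\le\frac1n$.
\end{proof}

For $X\subset\II^\kappa$, a finite set $A\subset\kappa$ and $N\in\IN$ write
\begin{align*}
W(A,N)&=\{(x,x')\in X\times X:d_A(x,x')<\tfrac1N\},\\
\W(A,N)&=\{W(B,j):B\subset A,\ 1\le j\le N\}.
\end{align*}

\begin{proposition}\label{ARtoFN}
If $F$ and $n$ are as in Lemma~\ref{functor}, then every $X\in\AR[F]$ has property $\FN_n$.
\end{proposition}

\begin{proof}
Embed $X$ into a cube $\II^\kappa$ and take a continuous map $r:\II^\kappa\to FX$ with $r(x)\in F_x$ for $x\in X$. For $f\in C(X,\II)$ and $i\in\{0,1\}$ the open set $(Ff\circ r)^{-1}(O_i)$ contains the compact set $f^{-1}(i)$. So for each entourage $U$ there are a finite set $A_U$ and $N_U\in\IN$ such that
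$$Ff(r(y))\in O_i\quad\text{whenever }f\in\Phi(U),\ f(x)=i,\ d_{A_U}(x,y)<\tfrac1{N_U}.$$
Put $S(U)=\W(A_U,N_U)$.

Given $U$ and $V$, assume $N_U\le N_V$. Then $W=W(A_U\cap A_V,N_U)$ belongs to $S(U)\cap S(V)$. Suppose there is $(x,x')\in W\setminus(U\cup V)^n$, and take $f,g$ from Lemma~\ref{test}. Let $y\in\II^\kappa$ coincide with $x'$ on $A_V$ and with $x$ elsewhere. Then $d_{A_U}(x,y)<\frac1{N_U}$ and $d_{A_V}(x',y)=0$. Hence $Ff(r(y))\in O_0$ and $Fg(r(y))\in O_1$, contrary to Lemma~\ref{functor}.
\end{proof}

\begin{proposition}\label{FNtoStone}
If $X$ has property $\FN_n$, then $C(X)$ has the two-point Stone property with constant $6n+2$.
\end{proposition}

\begin{proof}
Let $S$ witness $\FN_n$. For $f\in C(X)$ put $U_f=\{(x,x'):|f(x)-f(x')|<1\}$. For each entourage $W$ fix a finite set $Z_W\subset X$ such that each $x\in X$ satisfies $(x,z)\in W$ for some $z\in Z_W$. For $a:Z_W\to\IZ$ let $Q(W,a)$ be the set of $f\in C(X)$ such that
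$$W\in S(U_f),\qquad |f(x)-f(x')|\le3n\ \text{ for }(x,x')\in W,\qquad |f-a|\le1\ \text{ on }Z_W.$$
These sets form a point-finite family and have diameter at most $6n+2$.

Let $\|f-g\|\le1$ and take $W\in S(U_f)\cap S(U_g)$ with $W\subset(U_f\cup U_g)^n$. Both $f$ and $g$ vary by at most $3$ on pairs from $U_f\cup U_g$, hence by at most $3n$ on pairs from $W$. For each $z\in Z_W$ some integer $a(z)$ lies within $1$ of both $f(z)$ and $g(z)$. Then $f,g\in Q(W,a)$.
\end{proof}

We write $\cong$ for linear and $\sim$ for Lipschitz isomorphism. We shall use the classical isomorphisms
\begin{equation}\label{iso}
C(\II^\kappa)\cong C(\{0,1\}^\kappa)\cong c_0\big(C(\{0,1\}^\kappa)\big),
\end{equation}
valid for all infinite $\kappa$, and the decomposition method; see \cite[\S8]{Pel}. The use of a Lipschitz section to split a Banach space goes back to Aharoni and Lindenstrauss \cite{AL}.

\begin{proof}[Proof of Theorem~\ref{main}]
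$(1)\Rightarrow(2)$ The functor $\Lip_k$ is non-degenerate, since $(\Lip_k)_x$ consists of the evaluation at $x$. It is weight-preserving, because $\Lip_k(X)$ contains a copy of $X$ and embeds into $\IR^D$ for any dense set $D\subset C(X)$.

The implication $(3)\Rightarrow(4)$ follows from Proposition~\ref{FNtoStone} and Theorem~\ref{metric}, while $(2)\Rightarrow(3)$ is Proposition~\ref{ARtoFN} and $(4)\Leftrightarrow(5)$ is a part of Theorem~\ref{metric}.

$(4)\Rightarrow(1)$ Embed $X$ into $\II^\kappa$ and apply Theorem~\ref{metric}(3) to the identity map of $C(X)$.

$(1)\Rightarrow(6)$ Let $E=C(X)$, $Z=C(\II^\kappa)$, and let $J$ be the kernel of the restriction map $Z\to E$. If $u:E\to Z$ is a Lipschitz extension operator with $u(0)=0$, then $g\mapsto(g|X,\,g-u(g|X))$ is a bi-Lipschitz bijection $Z\to E\oplus J$ fixing zero. Applying it coordinatewise and using \eqref{iso}, we get
$$Z\cong c_0(Z)\sim c_0(E)\oplus c_0(J)\cong E\oplus c_0(E)\oplus c_0(J)\sim E\oplus Z.$$

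Finally, $(6)\Rightarrow(4)$ is trivial.
\end{proof}

The constants in this proof depend only on the number $n$ from Lemma~\ref{functor}. So we have also proved the following.

\begin{corollary}\label{bound}
For every non-degenerate functor $F$ which is weight-preserving or functionally continuous there is $k$ such that $\AR[F]\subset\AR[\Lip_k]$.
\end{corollary}

\begin{remark}
Among functors preserving injective maps, non-degeneracy excludes only a trivial case. Let $i_x$ denote the map from a singleton with value $x$. If $Fi_0(a)=Fi_1(b)$ in $F\II$, then collapsing $\II$ to a point gives $a=b$, and injectivity gives $Fi_0(a)=Fi_1(a)$ already in $F\{0,1\}$. Hence for every $X$ the point $Fi_x(a)\in FX$ does not depend on $x$, and a constant map shows that $X\in\AR[F]$.
\end{remark}

\begin{corollary}\label{alr2}
If $X\in\AR[\Lip_k]$, then $C(X)$ is an absolute $2k$-Lipschitz retract. In particular, $C(X)$ is an absolute Lipschitz retract whenever it embeds coarsely into some $C(\II^\kappa)$.
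\end{corollary}

\begin{proof}
Compose a given map into $C(X)$ with a $k$-Lipschitz extension operator into $C(\II^\kappa)$, extend it by Theorem~\ref{alr}, and restrict the resulting functions to $X$.
\end{proof}

For example, Lemma~\ref{proj} applies to $C(X)$ whenever $X\subset[-1,1]^\Gamma$ is closed and stable under replacing coordinates by zero. So all such spaces, among them the unit balls of Hilbert spaces with the weak topology, are Lipschitz--Dugundji and satisfy Lindenstrauss's conjecture.

\section{Recognizing absolute $\Lip_k$-valued retracts}\label{s5}

To recover the exact constant one has to pass from pairs to chains. A \emph{chain} is a finite sequence $\gamma=(f_i,\e_i)_{i=0}^m$ in $C(X)\times(0,\infty)$, where $m\ge0$. Its \emph{$k$-length} is
$$\ell_k(\gamma)=k\sum_{i=1}^m\|f_i-f_{i-1}\|+\sum_{i=0}^m\e_i.$$

\begin{theorem}\label{chain}
For a compactum $X$ and $k\ge1$ the following conditions are equivalent:
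\begin{enumerate}
\item $X\in\AR[\Lip_k]$;
\item to each $(f,\e)\in C(X)\times(0,\infty)$ one can assign a finite family $S(f,\e)$ of entourages so that $f_0(x)-f_m(x')\le\ell_k(\gamma)$ for every chain $\gamma=(f_i,\e_i)_{i=0}^m$ and every pair $(x,x')$ lying in all members of $S(\gamma)=\bigcap_{i=0}^mS(f_i,\e_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ Let $X\subset\II^\kappa$ and let $u:C(X)\to C(\II^\kappa)$ be a $k$-Lipschitz extension operator. Given $(f,\e)$, choose $A$ and $N$ such that $|u(f)(y)-u(f)(y')|\le\e$ whenever $d_A(y,y')<\frac1N$, and put $S(f,\e)=\W(A,N)$.

Let $A_i,N_i$ correspond to the terms of a chain $\gamma$. Let $N_j$ be the least of the $N_i$, and let $H=\bigcap_iA_i$. A pair $(x,x')$ as in (2) lies in $W(H,N_j)$. For $\alpha\in H$ put $i(\alpha)=j$, and for $\alpha\in\kappa\setminus H$ choose $i(\alpha)$ with $\alpha\notin A_{i(\alpha)}$. For $0\le i\le m+1$ let $y_i(\alpha)=x'(\alpha)$ if $i(\alpha)<i$, and $y_i(\alpha)=x(\alpha)$ otherwise. Then $y_0=x$, $y_{m+1}=x'$ and $d_{A_i}(y_i,y_{i+1})<\frac1{N_i}$. It remains to add the inequalities
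$$u(f_i)(y_i)-u(f_i)(y_{i+1})\le\e_i,\qquad u(f_{i-1})(y_i)-u(f_i)(y_i)\le k\|f_i-f_{i-1}\|.$$

$(2)\Rightarrow(1)$ Let $X\subset Y$. For each entourage $W$ of $X$ choose a continuous pseudometric $\rho_W$ on $Y$ with $\rho_W\ge1$ on $(X\times X)\setminus W$. For a chain $\gamma$ put
$$\rho_\gamma=2\min_i\|f_i\|\cdot\max\{\rho_W:W\in S(\gamma)\},$$
the empty maximum being zero. Adding terms to $\gamma$ does not increase this continuous pseudometric. We always have $f_0(x)-f_m(x')\le\ell_k(\gamma)+2\min_i\|f_i\|$. Together with (2) this gives
\begin{equation}\label{all}
f_0(x)-f_m(x')\le\ell_k(\gamma)+\rho_\gamma(x,x')\quad\text{for all }x,x'\in X.
\end{equation}
For $y\in Y$ define
$$u_\e(f)(y)=\sup\big(f_0(x)-\ell_k(\gamma)-\rho_\gamma(x,y)\big),$$
where the supremum is taken over $x\in X$ and over chains $\gamma$ ending with $(f,\e)$. Each term is at most $\max f$, and is $1$-Lipschitz in $y$ for the pseudometric of the one-term chain $(f,\e)$. Hence $u_\e(f)\in C(Y)$. The one-term chain and \eqref{all} show that $f-\e\le u_\e(f)\le f$ on $X$. Appending $(g,\delta)$ to chains gives
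$$u_\delta(g)\ge u_\e(f)-k\|f-g\|-\delta.$$
So $u(f)=\lim_{\e\to0}u_\e(f)$ exists in $C(Y)$ and defines a $k$-Lipschitz extension operator.
\end{proof}

Unlike Dugundji spaces and openly generated compacta, Lipschitz--Dugundji spaces are preserved by continuous images. This is clear from Theorem~\ref{main}(4), and Theorem~\ref{chain} supplies a constant.

\begin{theorem}\label{image}
If $K\in\AR[\Lip_k]$ and $q:K\to X$ is a continuous surjection, then $X\in\AR[\Lip_{2k+1}]$.
\end{theorem}

\begin{proof}
Let $S$ be as in Theorem~\ref{chain} for $K$. For an entourage $W$ of $K$ and $a\in X$, let $G_a$ be the set of $x\in X$ such that each point of $q^{-1}(x)$ is $W$-related to a point of $q^{-1}(a)$. As $q$ is closed, $G_a$ is an open neighborhood of $a$. So $W'=\bigcup_{a\in X}G_a\times G_a$ is an entourage of $X$. Let $S'(f,\e)$ consist of the entourages $W'$, where $W$ runs over the intersections of subfamilies of $S(f\circ q,\e/2)$. The empty intersection is $K\times K$.

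Take a chain $\gamma=(f_i,\e_i)_{i=0}^m$ for $X$. Let $\tilde\gamma=(f_i\circ q,\e_i/2)_{i=0}^m$ and $W=\bigcap S(\tilde\gamma)$. Then $W'\in S'(\gamma)$. If $(x,x')\in W'$, then $x,x'\in G_a$ for some $a$, and therefore
$$f_0(x)-f_m(a)\le\ell_k(\tilde\gamma),\qquad f_0(a)-f_m(x')\le\ell_k(\tilde\gamma).$$
Adding these to $f_m(a)-f_0(a)\le\sum_i\|f_i-f_{i-1}\|$, we obtain $f_0(x)-f_m(x')\le\ell_{2k+1}(\gamma)$.
\end{proof}

Since $\AR[\Lip_1]$ is the class of openly generated compacta \cite[Corollary 4.4]{BR}, we get:

\begin{corollary}\label{adic}
Every continuous image $X$ of an openly generated compactum belongs to $\AR[\Lip_3]$, and $C(X)$ is an absolute $6$-Lipschitz retract. This applies to all dyadic compacta, that is, continuous images of Cantor cubes.
\end{corollary}

\begin{remark}
The constant $3$ cannot be lowered unless $X$ itself is openly generated, which fails already for two copies of $\{0,1\}^{\w_1}$ glued at a point. To see this we modify the proof of \cite[Theorem 4.3]{BR}. Let $u:C(X)\to C(Y)$ be a $k$-Lipschitz extension operator with $1\le k=3-2\e<3$. For an open set $G\subset X$ let $e(G)$ be the union of the open sets
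$$\{u(1+2f)>3-\e\}\cap\{u(2-2f)<\e\}$$
over all $f\in C(X,\II)$ vanishing outside $G$. Then $e(G)\cap X=G$. Also $e$ preserves disjointness, because $\|(1+2f)-(2-2g)\|\le1$ when $fg=0$. By the theorem of Shirokov and \v S\v cepin \cite[Theorem 3.14]{BR}, a compactum admitting such a map $e$ for every embedding is openly generated.
\end{remark}

We turn to a negative result. Its proof adapts to the directed set $\w^\w$ the interlacing arguments used by Pelant \cite{Pelant} and Kalton \cite{Ka2}.

\begin{theorem}\label{beta}
The space $\ell_\infty$ fails the two-point Stone property. Consequently, $\beta\IN$ is not Lipschitz--Dugundji.
\end{theorem}

\begin{proof}
For $\sigma\in\w^{<\w}$ the sets
$$H(\sigma,g)=\{h\in\w^\w:h\supset\sigma,\ h(a)>g(a)\text{ for all }a\ge|\sigma|\},\qquad g\in\w^\w,$$
form a filter base. An ultrafilter containing them will be called a \emph{$\sigma$-ultrafilter}. If $\w^\w=\bigcup_{n\in\w}A_n$, then some $A_n$ belongs to a $\sigma$-ultrafilter for some $\sigma$. Otherwise there are functions $g_\sigma$ with $H(\sigma,g_\sigma)\cap A_{|\sigma|}=\emptyset$, and the function defined recursively by $h(a)=1+\max_{n\le a}g_{h|n}(a)$ belongs to no $A_n$.

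Suppose that $\PP$ is a $(1,T)$-cover of $\ell_\infty(\w\times\w)$, and fix an integer $m>T$. For $s=(s_1,\dots,s_m)\in(\w^\w)^m$ put
$$f_s(a,b)=|\{i:b<s_i(a)\}|,\qquad S(s)=\{Q\in\PP:f_s\in Q\}.$$
By downward induction on $i\le m$ we assign to each $v\in(\w^\w)^i$ a \emph{type} $(\sigma_{i+1},\dots,\sigma_m,N)$ and a set $S(v)\subset\PP$ of size at most $N$. For $i=m$ the type is $N=|S(v)|$. Let $i<m$. There are countably many types, so we can choose $\sigma$ and a $\sigma$-ultrafilter such that $v^\frown h$ has the same type $\tau$ for almost all $h$. Give $v$ the type $(\sigma,\tau)$, and let $S(v)$ consist of those $Q$ that belong to $S(v^\frown h)$ for almost all $h$. The bound on the size is preserved.

Let $(\sigma_1,\dots,\sigma_m,N)$ be the type of the empty sequence, and call $v\in(\w^\w)^i$ \emph{good} if its type is $(\sigma_{i+1},\dots,\sigma_m,N)$. The construction gives:
\begin{itemize}
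\item[$(*)$] if $v$ is good of length $i<m$, $g\in\w^\w$, and $\QQ\subset\PP$ is finite, then there is $h\in H(\sigma_{i+1},g)$ such that $v^\frown h$ is good and $S(v^\frown h)\cap\QQ=S(v)\cap\QQ$.
\end{itemize}
We use $(*)$ in two ways to build good sequences $s,t$ of length $m$. At every step $g$ is the maximum of the functions already chosen.

First choose the terms in the order $s_1,t_1,s_2,t_2,\dots$, taking for $\QQ$ the value of $S$ at the current part of the other sequence. The intersection of the two current values of $S$ never changes, so $S(s)\cap S(t)=S(\emptyset)$. Fix $a\in\w$. If $|\sigma_i|>a$, then $s_i(a)=t_i(a)$. For the remaining indices $s_i(a)<t_i(a)$, and the intervals $[s_i(a),t_i(a))$ are pairwise disjoint. Hence $\|f_s-f_t\|\le1$, and so $S(\emptyset)\ne\emptyset$.

Now choose new terms in the order $s_1,\dots,s_m,t_1,\dots,t_m$, always with $\QQ=S(\emptyset)$. Then $f_s$ and $f_t$ lie in a common member of $\PP$. But for $a\ge\max_i|\sigma_i|$ and $b=s_m(a)$ we have $f_s(a,b)=0$ and $f_t(a,b)=m>T$, a contradiction.
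\end{proof}

The next corollary gives negative answers to Problems 5.3, 5.5 and 5.6 of \cite{BR}. Note that every functor consisting of constant-preserving functionals is non-degenerate.

\begin{corollary}
None of the spaces $\beta\IN$, $\beta\IN\setminus\IN$, $[0,\w_1]$ is an absolute $F$-valued retract for a non-degenerate functor $F$ which is weight-preserving or functionally continuous.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} we must show that these spaces are not Lipschitz--Dugundji. For the first two this follows from Theorems~\ref{beta} and \ref{image}, as $\beta\IN\setminus\IN$ maps onto $\beta\IN$. Kalton \cite{Ka2} proved that $C[0,\w_1]$ does not embed uniformly into $\ell_\infty$. Since $\II^{\w_1}$ is separable, $\ell_\infty$ contains $C(\II^{\w_1})$ isometrically. So $[0,\w_1]$ fails condition (4) of Theorem~\ref{main}.
\end{proof}

\section{Dyadic compacta and Milutin's theorem}\label{s6}

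In the terminology of \cite{BR}, a compactum $X$ is \emph{$\Lip_k$-Milutin} if there are a continuous surjection $q:\{0,1\}^\kappa\to X$ and a $k$-Lipschitz map $v:C(\{0,1\}^\kappa)\to C(X)$ with $v(f\circ q)=f$ for all $f\in C(X)$. By Corollary~\ref{adic}, for any such $q$ the isometry $f\circ q\mapsto f$ has a $6$-Lipschitz extension. This identifies the class.

\begin{corollary}
A compactum is $\Lip_k$-Milutin for some $k$ if and only if it is $\Lip_6$-Milutin if and only if it is dyadic.
\end{corollary}

For the classification of function spaces we need the following result of \cite{Ef} and \cite{Ge}.

\begin{theorem}[Efimov, Gerlits]\label{EG}
A dyadic compactum whose weight $\kappa$ has uncountable cofinality contains a copy of $\{0,1\}^\kappa$.
\end{theorem}

\begin{theorem}\label{milutin}
If a Lipschitz--Dugundji space $X$ of infinite weight $\kappa$ contains a copy of $\{0,1\}^\kappa$, then $C(X)$ is Lipschitz isomorphic to $C(\II^\kappa)$. In particular, this holds for every dyadic compactum whose weight $\kappa$ has uncountable cofinality.
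\end{theorem}

\begin{proof}
Let $Z=C(\II^\kappa)$. Cantor cubes are Dugundji spaces \cite{Pel}, so by \eqref{iso} we have $C(X)\cong E\oplus Z$ for some Banach space $E$. Hence
$$C(X)\cong E\oplus Z\oplus Z\cong C(X)\oplus Z\sim Z$$
by Theorem~\ref{main}(6). For the last assertion apply Corollary~\ref{adic} and Theorem~\ref{EG}.
\end{proof}

For Dugundji spaces containing $\{0,1\}^\kappa$ the same decomposition yields the linear isomorphism known from \cite{Pel}. For dyadic spaces no linear version is possible. The semicontinuity argument below is of the kind used by Ditor \cite{Di} and Plebanek \cite{Pl}.

\begin{theorem}\label{example}
For every uncountable cardinal $\kappa$ there is a dyadic compactum $X$ of weight $\kappa$ such that $C(X)$ is Lipschitz isomorphic, but not linearly isomorphic, to $C(\II^\kappa)$.
\end{theorem}

\begin{proof}
In the separable space $K=\{0,1\}^{\w_1}$ choose a sequence $(z_n)_{n\in\w}$ which visits each non-empty open set infinitely often. Put $c_n=(z_n,n)$. The set
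$$\Lambda=\{c_n:n\in\w\}\cup(K\times\{\w\})$$
is closed in $K\times[0,\w]$. Let $T$ be obtained from $K\times[0,\w]\times[0,\w]$ by collapsing $\{c\}\times[0,\w]$ to a point, still denoted by $c$, for each $c\in\Lambda$. The equivalence relation is closed, so $T$ is a dyadic compactum of weight $\aleph_1$. The power $X=T^\kappa$ is dyadic, has weight $\kappa$ and contains $\{0,1\}^\kappa$. By Theorem~\ref{milutin}, $C(X)\sim C(\II^\kappa)$.

For $n,j,l\in\w$ let $D_{n,j}$ and $B_{n,j,l}$ be the images in $T$ of the sets
$$K\times\{n\}\times\{j\}\quad\text{and}\quad\{z\in K:z(l)\ne z_n(l)\}\times\{n\}\times\{j\}.$$
The sets $D_{n,j}$ are closed, and $D_{n,j}\cap D_{n,j'}=\{c_n\}$ for $j\ne j'$. The sets $B_{n,j,l}\subset D_{n,j}$ are clopen in $T$, and $c_n$ lies in the closure of $\bigcup_lB_{n,j,l}$.

Every separable subspace of $C(\II^\kappa)$ lies in a separable complemented one, since continuous functions depend on countably many coordinates. So if $C(X)\cong C(\II^\kappa)$, there is a bounded projection $P$ of $C(X)$ onto a separable subspace containing all the functions $\chi_{B_{n,j,l}}\circ\pr_i$ with $i\in\w$. Let $\mu_x$ be the measure representing the functional $f\mapsto Pf(x)$. For each open set $G\subset X$ the function $x\mapsto|\mu_x|(G)$ is lower semicontinuous.

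In particular, $\{x:\|\mu_x\|>\|P\|-\frac13\}$ is a non-empty open set. For some $i\in\w$ it contains a set $\{x(t):t\in T\}$, where $x(t)$ has $i$-th coordinate $t$ and its other coordinates are fixed. Let $\nu_t$ be the image of $|\mu_{x(t)}|$ under $\pr_i$. Then $\|P\|-\frac13<\nu_t(T)\le\|P\|$, and $t\mapsto\nu_t(T\setminus D)$ is lower semicontinuous for closed $D\subset T$. Hence for such $D$
\begin{equation}\label{loss}
t\in\overline{\{s\in T:\nu_s(D)\ge a\}}\quad\Longrightarrow\quad\nu_t(D)\ge a-\tfrac13.
\end{equation}

For $s\in B_{n,j,l}$ we have $\nu_s(D_{n,j})\ge\mu_{x(s)}(\chi_{B_{n,j,l}}\circ\pr_i)=1$. By \eqref{loss}, $\nu_{c_n}(D_{n,j})\ge\frac23$ for all $j$. Since the measure is finite, $\nu_{c_n}(\{c_n\})\ge\frac23$. Each point $t\in K\times\{\w\}$ is a cluster point of $(c_n)$. Applying \eqref{loss} to the closed neighborhoods of $t$ and using regularity, we get $\nu_t(\{t\})\ge\frac13$.

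However, $P$ has separable range, so the measure $\mu_{x(z,\w)}$ depends only on countably many coordinates of $z\in K$. Thus a single finite measure $\nu_t$ has infinitely many atoms of mass at least $\frac13$, which is impossible.
\end{proof}

\section{Some Open Problems}

By \cite{Pl}, if $C(X)\cong C(\II^\kappa)$, then $X$ maps continuously onto $\II^\kappa$. We do not know the role of this condition in the Lipschitz category.

\begin{problem}
Let $X$ be a Lipschitz--Dugundji space of uncountable weight $\kappa$. Is the existence of a continuous surjection $X\to\II^\kappa$ necessary, or sufficient, for $C(X)$ to be Lipschitz isomorphic to $C(\II^\kappa)$?
\end{problem}

\begin{problem}
Which real numbers occur as $\inf\{k:X\in\AR[\Lip_k]\}$ for a Lipschitz--Dugundji space $X$?
\end{problem}

\begin{problem}
Is $C(X)$ an absolute $2$-Lipschitz retract for every dyadic compactum $X$?
\end{problem}

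\end{document}
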